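\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[body={16cm,22.8cm},centering]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\Omb}{\Omega_{\vec b}}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\imG}{im_G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A short proof for a modified neo-Hookean energy]{A short proof of compactness and lower semicontinuity for a modified neo-Hookean energy in 3D}
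\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barchiesi, Henao, Mora-Corral and Rodiac proved that the neo-Hookean energy attains its minimum once it is extended to deformations with $BV$ inverse and the singular part of the derivative of the inverse is penalised. We give a short, self-contained proof of their compactness and lower semicontinuity theorem. Compactness is read off from one measure, which is carried both by the graph of the limit deformation and by the graph of the limit of the inverses. Lower semicontinuity holds because the modified energy is a supremum of functionals that are lower semicontinuous term by term. The proof uses neither degree theory nor the minors of the gradient of the inverse.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of the problem}

A neo-Hookean body occupying a bounded domain $\Om\subset\R^3$ stores, under a deformation $\vec u:\Om\to\R^3$, the energy
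\[
E(\vec u)=\int_\Om \left[|D\vec u|^2+H(|\det D\vec u|)\right]\dd\vec x ,
\]
where $H:(0,\infty)\to[0,\infty)$ is convex and
\begin{equation}\label{eq:H}
\lim_{t\to\infty}\frac{H(t)}{t}=\lim_{t\to0}H(t)=\infty .
\end{equation}
This energy lies just outside the existence theory initiated by Ball \cite{Ball77} and extended in, e.g., \cite{MuSp95,HeMo10}. A bound on $E$ controls $\cof D\vec u$ only in $L^1$, so the cofactors may concentrate. They do so in an example of Conti \& De Lellis \cite{CoDeLe03}, where homeomorphisms of bounded energy converge weakly to a map whose inverse has a jump.

Barchiesi, Henao, Mora-Corral and Rodiac proposed to admit such limits and to charge for the singularities of their inverses. They proved that the resulting problem has a minimiser, first for axisymmetric maps \cite{BHMR23} and then in general \cite{BHMR24}, and they have since used this result to exhibit a Lavrentiev gap \cite{BHMR26}. For the minimisation of $E$ itself over weak limits of homeomorphisms, see \cite{DoHeMo,Kal}. The purpose of this note is to give a simpler proof of the main theorem of \cite{BHMR24}.

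\subsection{Setting and statement of the main result}

The setting is that of \cite{BHMR24}. Fix a smooth domain $\widetilde\Om\Subset\Om$ and a bi-Lipschitz homeomorphism $\vec b$ of $\Om$ onto a bounded open set $\Omb\subset\R^3$, with $\det D\vec b>0$ a.e. A map is \emph{one-to-one a.e.}\ if it is injective on a set of full measure. It satisfies the \emph{divergence identities} if, in the sense of distributions in $\Om$,
\begin{equation}\label{eq:div}
\Div\big((\adj D\vec u)\,\vec g(\vec u)\big)=(\div\vec g)(\vec u)\det D\vec u
\qquad\text{for all }\vec g\in C^1_c(\R^3,\R^3).
\end{equation}
The original class and the enlarged class are
\begin{align*}
\A:=\{\vec u\in H^1(\Om,\R^3):\ &\vec u=\vec b\text{ in }\Om\setminus\widetilde\Om,\ \vec u\text{ is one-to-one a.e.},\ \det D\vec u>0\text{ a.e.},\\
&\text{\eqref{eq:div} holds},\ E(\vec u)<\infty\},\\
\B:=\{\vec u\in H^1(\Om,\R^3):\ &\vec u=\vec b\text{ in }\Om\setminus\widetilde\Om,\ \vec u\text{ is one-to-one a.e.},\ \det D\vec u\neq0\text{ a.e.},\\
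&\imG(\vec u,\Om)=\Omb\text{ a.e.},\ \vec u^{-1}\in BV(\Omb,\R^3),\ E(\vec u)<\infty\}.
\end{align*}
The geometric image $\imG(\vec u,\Om)$ and the inverse $\vec u^{-1}$ are recalled in Definition \ref{def:image}. We denote by $\overline\A$ the set of weak $H^1$ limits of sequences in $\A$ along which $E$ is bounded. The modified energy is
\[
F(\vec u):=E(\vec u)+2\|D^s\vec u^{-1}\|,\qquad \vec u\in\B,
\]
where $\|D^s\vec u^{-1}\|$ is the total variation in $\Omb$ of the singular part of $D\vec u^{-1}$.

\begin{theorem}[{\cite[Theorem 1.1]{BHMR24}}]\label{th:main}
Every sequence $\{\vec u_j\}_j$ in $\B$ with $\sup_jF(\vec u_j)<\infty$ has a subsequence that converges weakly in $H^1(\Om,\R^3)$ to some $\vec u\in\B$ with
\[
F(\vec u)\leq\liminf_{j\to\infty}F(\vec u_j).
\]
The minimum of $F$ over $\B$ is attained, and $\overline\A\subset\B$.
\end{theorem}

The proof has three parts. We describe what each owes to earlier work and what it removes.

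The main simplification is in the lower semicontinuity. In \cite[Section 4]{BHMR24} the Dirichlet energy is rewritten as a convex functional of the minors of $\nabla\vec u^{-1}$, whose equiintegrability and weak convergence must then be established. We need none of this. Instead we show that $F$ is the supremum of explicit functionals $F_\psi$, indexed by cut-off functions on $\Omb$, in which every term is lower semicontinuous for a standard reason. The matrix inequality behind the constant $2$, and the idea of using it only near the singular set of the inverse, come from \cite{BHMR24}; see also \cite{BHMR23}. Writing a relaxed energy as a supremum of lower semicontinuous functionals is the device of Bethuel, Brezis and Coron \cite{BeBrCo90} for harmonic maps.

For compactness we pass to the limit in the change of variables formula, as in \cite[Proposition 3.1]{BHMR24}, which adapts \cite[Theorem 2]{HeMo10}. The analysis of sums over preimages that follows in \cite{BHMR24}, and the separate proof that the Jacobian does not vanish, are replaced by the remark that the limit formula describes one measure carried by two graphs. Identifying a deformation and its inverse through their common graph goes back to Giaquinta, Modica and Sou\v{c}ek \cite{GiMoSo89}, and the version for measures is familiar in optimal transport; cf.\ \cite[Theorem 2.12]{Villani}.

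The last assertion of the theorem requires that $\A\subset\B$ and $F=E$ on $\A$. In \cite[Lemma 2.10]{BHMR24}, and with more detail in \cite{Kal}, this is deduced from the Brezis--Nirenberg degree, condition INV and a regularity theorem for inverses \cite{HeMo15}. We obtain it by testing \eqref{eq:div} with $1$ and with $\vec x$. The first test is the constancy argument of \cite[Theorem 4.1]{BaHeMo17}, except that we compare $\vec u$ with $\vec b$ and not with a degree. The second is the usual way of differentiating an inverse; cf.\ \cite{GiMoSo89,HeMo11}.

Section \ref{sec:prelim} states the textbook results that we use, and proves the facts about inverses, including $\A\subset\B$. Compactness is proved in Section \ref{sec:compact}. Section \ref{sec:lsc} contains the lower semicontinuity and the proof of Theorem \ref{th:main}.

\section{Notation and preliminaries}\label{sec:prelim}

Matrices carry the Euclidean norm. We have $\vec A\adj\vec A=(\det\vec A)\vec I$, $\cof\vec A=(\adj\vec A)^T$ and $|\cof\vec A|\leq|\vec A|^2$. The Lebesgue measure of a set $S$ is $|S|$. Maps defined a.e.\ are represented by Borel maps, and functions in $C_c(\Omb)$ are extended by zero. For $\vec v\in BV(\Omb,\R^3)$ we write $D\vec v=\nabla\vec v\,\mathcal L^3+D^s\vec v$ for the Lebesgue decomposition of its derivative. We use the following standard facts.

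\begin{enumerate}[label=(\alph*)]
\item\label{it:Whitney} If $\vec v\in BV(\Omb,\R^3)$, then almost all of $\Omb$ is covered by countably many Borel sets, on each of which $\vec v=\vec w$ and $\nabla\vec v=D\vec w$ for some $\vec w\in C^1_c(\R^3,\R^3)$. These are the theorems of Calder\'on--Zygmund and Whitney; see \cite[Theorem 3.83]{AmFuPa00} and \cite[Theorem 3.1.16]{Federer69}.

\item\label{it:BV} A sequence $\{\vec v_j\}_j$ bounded in $L^\infty(\Omb,\R^3)$ and in $BV(\Omb,\R^3)$ has a subsequence converging a.e.\ and in $L^1$ to some $\vec v\in BV(\Omb,\R^3)$. For $0\leq\psi\in C_c(\Omb)$, the functional $\vec v\mapsto\int\psi\,\dd|D\vec v|$ is lower semicontinuous on $BV$ under $L^1$ convergence. See \cite[Section 3.1]{AmFuPa00}.

\item\label{it:DP} If $\theta_j>0$ and $\sup_j\int_\Om H(\theta_j)\,\dd\vec x<\infty$, then $\{\theta_j\}_j$ is equiintegrable and a subsequence converges weakly in $L^1(\Om)$ (De la Vall\'ee Poussin and Dunford--Pettis; see \cite[Chapter 1]{AmFuPa00}). The limit $\theta$ satisfies
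\[
\theta>0\ \text{ a.e.}\qquad\text{and}\qquad\int_\Om H(\theta)\,\dd\vec x\leq\liminf_{j\to\infty}\int_\Om H(\theta_j)\,\dd\vec x .
\]
Indeed, set $H=\infty$ on $(-\infty,0]$. By \eqref{eq:H} and Fatou's lemma the convex functional $\theta\mapsto\int_\Om H(\theta)$ is lower semicontinuous on $L^1$, hence weakly so. This gives the inequality, and with it the positivity.
\end{enumerate}

For $\vec u\in H^1(\Om,\R^3)$, the set $\Om_d$ of its points of approximate differentiability has full measure in $\Om$. We need Federer's area formula in the following form; see \cite[Theorems 3.1.8 and 3.2.5]{Federer69} or \cite[Proposition 2.6]{MuSp95}.

\begin{proposition}\label{pr:area}
Let $\vec u\in H^1(\Om,\R^3)$ and let $S\subset\Om_d$ be measurable. Then $\vec u(S)$ is measurable, and it is null if $S$ is null. If $\vec u$ is injective on $S$, then
\[
\int_S f(\vec x,\vec u(\vec x))\,|\det D\vec u(\vec x)|\,\dd\vec x=\int_{\vec u(S)}f\big((\vec u|_S)^{-1}(\vec y),\vec y\big)\,\dd\vec y
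\]
for every Borel function $f$ on $\R^3\times\R^3$ that is non-negative or makes either side absolutely convergent.
\end{proposition}

\begin{definition}\label{def:image}
Let $\vec u\in H^1(\Om,\R^3)$ be one-to-one a.e., with $\det D\vec u\neq0$ a.e. Choose a set $\Om'\subset\Om_d$ of full measure on which $\vec u$ is injective, and put $\imG(\vec u,\Om):=\vec u(\Om')$ and $\vec u^{-1}:=(\vec u|_{\Om'})^{-1}$.
\end{definition}

Since $\vec u$ sends null subsets of $\Om_d$ to null sets, neither object depends, up to null sets, on the choice of $\Om'$ or of the representative of $\vec u$. The definition in \cite{BHMR24} corresponds to one particular choice of $\Om'$.

For $\vec u\in\B$ the area formula reads
\begin{equation}\label{eq:cv}
\int_\Om f(\vec x,\vec u(\vec x))\,|\det D\vec u(\vec x)|\,\dd\vec x=\int_{\Omb}f(\vec u^{-1}(\vec y),\vec y)\,\dd\vec y .
\end{equation}
Taking for $f$ a characteristic function of $\vec y$, we see that
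\begin{equation}\label{eq:null}
|N\cap\Omb|=0\quad\Longrightarrow\quad\vec u(\vec x)\notin N\ \text{ for a.e.\ }\vec x\in\Om .
\end{equation}

\begin{lemma}\label{le:inverse}
Let $\vec u\in\B$ and $\vec v=\vec u^{-1}$. For every Borel function $\psi:\Omb\to[0,1]$,
\begin{equation}\label{eq:variation}
\int_{\Omb}\psi\,\dd|D\vec v|=\int_\Om\psi(\vec u)\,|\cof D\vec u|\,\dd\vec x+\int_{\Omb}\psi\,\dd|D^s\vec v| .
\end{equation}
In particular, $\|D\vec v\|\leq F(\vec u)$.
\end{lemma}

\begin{proof}
Let $S$ be one of the sets in \ref{it:Whitney} and $\vec w$ the corresponding map. The Sobolev map $\vec w\circ\vec u$ equals the identity a.e.\ in $\{\vec u\in S\}$, so its gradient $D\vec w(\vec u)D\vec u$ equals $\vec I$ a.e.\ there. By \eqref{eq:null} these sets cover almost all of $\Om$. Hence $\nabla\vec v(\vec u)=(D\vec u)^{-1}$ a.e., and \eqref{eq:cv} gives $\int_{\Omb}\psi|\nabla\vec v|\,\dd\vec y=\int_\Om\psi(\vec u)|\cof D\vec u|\,\dd\vec x$. This is \eqref{eq:variation}. For the last claim take $\psi=1$.
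\end{proof}

The boundary datum $\vec b$ belongs to $\A$: its Jacobian lies between two positive constants, and \eqref{eq:div}, which for smooth maps is Piola's identity, extends to Lipschitz maps by mollification. Also, $\imG(\vec b,\Om)=\Omb$ a.e., because Lipschitz maps preserve null sets.

\begin{lemma}\label{le:AinB}
If $\vec u\in\A$, then $\imG(\vec u,\Om)=\Omb$ a.e.\ and $\vec u^{-1}\in W^{1,1}(\Omb,\R^3)$. Thus $\A\subset\B$, and $F=E$ on $\A$.
\end{lemma}

\begin{proof}
Suppose that a field $\vec X\in L^1(\Om,\R^3)$ vanishes outside a compact subset of $\Om$ and that $\Div\vec X\in L^1(\Om)$. Testing with $\eta$ and $\eta x_i$, where $\eta\in C_c^\infty(\Om)$ equals $1$ near that subset, we get
\begin{equation}\label{eq:moments}
\int_\Om\Div\vec X\,\dd\vec x=0,\qquad\int_\Om\vec x\,\Div\vec X\,\dd\vec x=-\int_\Om\vec X\,\dd\vec x .
\end{equation}
By \eqref{eq:H} we have $\det D\vec u\in L^1(\Om)$, so $U:=\imG(\vec u,\Om)$ has finite measure.

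For $\vec g\in C^1_c(\R^3,\R^3)$, the field $\vec X=(\adj D\vec u)\vec g(\vec u)-(\adj D\vec b)\vec g(\vec b)$ vanishes outside the closure of $\widetilde\Om$. The first identity in \eqref{eq:moments}, together with \eqref{eq:div} and Proposition \ref{pr:area}, gives
\[
\int_U\div\vec g\,\dd\vec y=\int_{\Omb}\div\vec g\,\dd\vec y .
\]
So $\chi_U-\chi_{\Omb}$ is a.e.\ constant in $\R^3$. Being integrable, it is zero.

Now let $\vec g\in C^1_c(\Omb,\R^3)$. The field $\vec X=(\adj D\vec u)\vec g(\vec u)$ vanishes outside the closure of $\widetilde\Om\cup\vec b^{-1}(\supp\vec g)$, which is a compact subset of $\Om$. Put $\vec M(\vec y):=\big(D\vec u(\vec u^{-1}(\vec y))\big)^{-1}$. By Proposition \ref{pr:area}, $\int_{\Omb}|\vec M|\,\dd\vec y=\int_\Om|\cof D\vec u|\,\dd\vec x<\infty$, and the second identity in \eqref{eq:moments} becomes
\[
\int_{\Omb}\vec u^{-1}\div\vec g\,\dd\vec y=-\int_{\Omb}\vec M\vec g\,\dd\vec y .
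\]
Hence the bounded map $\vec u^{-1}$ has weak derivative $\vec M\in L^1$.
\end{proof}

\section{Compactness in $\B$ under a bound on $F$}\label{sec:compact}

We extract separate limits of the deformations, of their inverses and of their Jacobians. The limit of \eqref{eq:cv} then forces the three to fit together.

\begin{proposition}\label{pr:compact}
Let $\{\vec u_j\}_j\subset\B$ satisfy $\sup_jF(\vec u_j)<\infty$. Then there is $\vec u\in\B$ such that, along a subsequence,
\begin{enumerate}[label=\roman*)]
\item\label{it:u} $\vec u_j\to\vec u$ weakly in $H^1(\Om,\R^3)$ and a.e.;
\item\label{it:v} $\vec u_j^{-1}\to\vec u^{-1}$ in $L^1(\Omb,\R^3)$;
\item\label{it:H} $\int_\Om H(|\det D\vec u|)\,\dd\vec x\leq\liminf_j\int_\Om H(|\det D\vec u_j|)\,\dd\vec x$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $\vec u_j-\vec b$ are bounded in $H^1_0(\Om,\R^3)$. The inverses take values in $\Om$ and are bounded in $BV$ by Lemma \ref{le:inverse}. By Rellich's theorem, \ref{it:BV} and \ref{it:DP}, we may pass to a subsequence for which \ref{it:u} holds, with $\vec u=\vec b$ in $\Om\setminus\widetilde\Om$, and
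\[
\vec u_j^{-1}\to\vec v\ \text{ a.e.\ and in }L^1(\Omb,\R^3),\qquad|\det D\vec u_j|\rightharpoonup\theta\ \text{ in }L^1(\Om),
\]
where $\vec v\in BV(\Omb,\R^3)$ and $\theta>0$ a.e.

Write \eqref{eq:cv} for $\vec u_j$ and $f\in C_c(\R^3\times\R^3)$, and let $j\to\infty$. On the right we use dominated convergence. On the left, $f(\vec x,\vec u_j)$ converges boundedly a.e.\ and the Jacobians are equiintegrable, so by Egorov's theorem we may replace $f(\vec x,\vec u_j)$ by $f(\vec x,\vec u)$ with an error tending to zero. We obtain
\begin{equation}\label{eq:graphs}
\int_\Om f(\vec x,\vec u(\vec x))\,\theta(\vec x)\,\dd\vec x=\int_{\Omb}f(\vec v(\vec y),\vec y)\,\dd\vec y .
\end{equation}
The two sides therefore define the same finite Borel measure on $\R^3\times\R^3$, and \eqref{eq:graphs} holds for all Borel $f\geq0$.

Let $f$ be the characteristic function of the complement of the graph $\{(\vec v(\vec y),\vec y):\vec y\in\Omb\}$. The right-hand side vanishes. As $\theta>0$ a.e., there is a Borel set $\Om'\subset\Om_d$ of full measure such that
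\[
\vec u(\vec x)\in\Omb\quad\text{and}\quad\vec v(\vec u(\vec x))=\vec x\qquad\text{for all }\vec x\in\Om' .
\]
So $\vec u$ is injective on $\Om'$, with inverse $\vec v$. Next let $f$ be the characteristic function of the complement of the graph $\{(\vec x,\vec u(\vec x)):\vec x\in\Om'\}$. Now the left-hand side vanishes, so a.e.\ $\vec y\in\Omb$ lies in $\vec u(\Om')$. Thus $\vec u(\Om')=\Omb$ a.e.

Proposition \ref{pr:area} with $S=\Om'$ now says that \eqref{eq:graphs} also holds with $|\det D\vec u|$ in place of $\theta$. Taking $f$ independent of $\vec y$, we conclude that $|\det D\vec u|=\theta>0$ a.e. By \ref{it:DP} this gives \ref{it:H} and $E(\vec u)<\infty$. Hence $\vec u\in\B$ and $\vec u^{-1}=\vec v$ a.e., which proves \ref{it:v}.
\end{proof}

\section{Lower semicontinuity and proof of the theorem}\label{sec:lsc}

The constant $2$ in $F$ comes from the next inequality, a slightly weakened form of \cite[Lemma 4.2\,b)]{BHMR24}.

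\begin{lemma}\label{le:matrix}
For all $\vec A\in\R^{3\times3}$,
\[
R(\vec A):=|\vec A|^2+2+2|\det\vec A|-2|\cof\vec A|\geq0 .
\]
\end{lemma}

\begin{proof}
If $s_1\leq s_2\leq s_3$ are the singular values of $\vec A$, then $|\cof\vec A|^2=s_3^2(s_1^2+s_2^2)+s_1^2s_2^2$. Hence
\[
2|\cof\vec A|\leq2s_3\sqrt{s_1^2+s_2^2}+2s_1s_2\leq|\vec A|^2+2s_1s_2 .
\]
Finally, $s_1s_2\leq1$ if $s_3\leq1$, and $s_1s_2\leq|\det\vec A|$ otherwise.
\end{proof}

Let $\Psi:=\{\psi\in C_c(\Omb):0\leq\psi\leq1\}$. For $\psi\in\Psi$ and $\vec u\in\B$ we define
\begin{equation}\label{eq:Fpsi}
\begin{split}
F_\psi(\vec u):={}&\int_\Om(1-\psi(\vec u))\,|D\vec u|^2\,\dd\vec x+\int_\Om H(|\det D\vec u|)\,\dd\vec x+2\int_{\Omb}\psi\,\dd|D\vec u^{-1}|\\
&-2\int_\Om\psi(\vec u)\,\dd\vec x-2\int_{\Omb}\psi\,\dd\vec y .
\end{split}
\end{equation}
This functional keeps the Dirichlet energy where $\psi=0$, and trades it for twice the full variation of the inverse where $\psi=1$.

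\begin{lemma}\label{le:sup}
For every $\vec u\in\B$ we have $F(\vec u)=\sup_{\psi\in\Psi}F_\psi(\vec u)$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:variation} in the third term of \eqref{eq:Fpsi}, and \eqref{eq:cv} in the last. This gives
\begin{equation}\label{eq:Fpsi2}
F_\psi(\vec u)=E(\vec u)+2\int_{\Omb}\psi\,\dd|D^s\vec u^{-1}|-\int_\Om\psi(\vec u)\,R(D\vec u)\,\dd\vec x ,
\end{equation}
where $R(D\vec u)$ is integrable and, by Lemma \ref{le:matrix}, non-negative. So $F_\psi(\vec u)\leq F(\vec u)$.

Conversely, let $K\subset\Omb$ be compact with $|K|=0$. The functions $\psi_k:=(1-k\dist(\cdot,K))^+$ belong to $\Psi$ for large $k$ and converge pointwise to $\chi_K$. By \eqref{eq:null}, $\psi_k(\vec u)\to0$ a.e.\ in $\Om$. Dominated convergence in \eqref{eq:Fpsi2} yields
\[
\lim_{k\to\infty}F_{\psi_k}(\vec u)=E(\vec u)+2|D^s\vec u^{-1}|(K).
\]
Since $|D^s\vec u^{-1}|$ is a Radon measure carried by a null set, the supremum of the right-hand side over all such $K$ is $F(\vec u)$.
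\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Pass first to a subsequence along which $F(\vec u_j)$ tends to its lower limit, and then to the subsequence given by Proposition \ref{pr:compact}, with limit $\vec u\in\B$. Fix $\psi\in\Psi$ and consider the five terms of \eqref{eq:Fpsi}. By \ref{it:u}, $\psi(\vec u_j)\to\psi(\vec u)$ boundedly a.e., and therefore
\[
\sqrt{1-\psi(\vec u_j)}\,D\vec u_j\rightharpoonup\sqrt{1-\psi(\vec u)}\,D\vec u\quad\text{in }L^2(\Om,\R^{3\times3}).
\]
Thus the first term is lower semicontinuous along the sequence. So is the second, by \ref{it:H}, and so is the third, by \ref{it:v} and \ref{it:BV}. The fourth converges and the fifth is constant. Consequently, by Lemma \ref{le:sup},
\[
F_\psi(\vec u)\leq\liminf_{j\to\infty}F_\psi(\vec u_j)\leq\liminf_{j\to\infty}F(\vec u_j),
\]
and taking the supremum over $\psi$ gives $F(\vec u)\leq\liminf_jF(\vec u_j)$.

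The class $\B$ contains $\vec b$, and $F\geq0$. Applying the above to a minimising sequence produces a minimiser. Finally, let $\vec u\in\overline\A$ be the weak limit of $\{\vec u_j\}_j\subset\A$ with $\sup_jE(\vec u_j)<\infty$. By Lemma \ref{le:AinB}, $\vec u_j\in\B$ and $F(\vec u_j)=E(\vec u_j)$, so Proposition \ref{pr:compact} shows that $\vec u\in\B$.
\end{proof}

\end{document}
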